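\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\vv}{\boldsymbol v}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\n}{\mathbf n}
\newcommand{\J}{\mathbf J}
\newcommand{\D}{\mathbf D}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\XX}{\mathcal X}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\tth}{\tilde\theta}
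\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\title{\bf Two-phase flows with bulk-surface interaction:\\
strict separation in three dimensions\\ near the critical temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Navier--Stokes--Cahn--Hilliard system with unmatched densities and dynamic boundary conditions introduced by Giorgini and Knopf. For logarithmic potentials, it is a long-standing question whether three-dimensional solutions stay away from the pure phases. We answer it in the regime of thin interfaces, for an interval of temperatures below the critical one. If the interface width $\eps$ is small in terms of the initial energy $E_0$, then every weak solution is strictly separated for all $t\ge C\eps E_0$. The distance from the pure phases does not depend on $\eps$, on time or on the data. The density ratio and the geometry of the interfaces are arbitrary, and the velocity is only of Leray class. For the quartic potential, we construct global weak solutions with the affine density law, for a range of density ratios that does not shrink as $\eps\to0$.

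\smallskip\noindent\textit{Keywords:} two-phase flows, dynamic boundary conditions, Flory--Huggins potential, strict separation, Liouville theorem.

\noindent\textit{Mathematics Subject Classification:} 35B45, 35B53, 35K35, 35Q35, 76T06.
\end{abstract}

\section{Introduction}

In a diffuse interface model, a mixture of two fluids is described by a phase-field $\phi$ whose values $\pm1$ represent the pure components. The free energy is singular at these values, and the density may become negative beyond them. Much of the analysis therefore depends on controlling the range of $\phi$. Since $\phi$ solves an equation of fourth order, no maximum principle is available for this purpose.

We consider the model of Abels, Garcke and Gr\"un \cite{AGG} with the dynamic boundary conditions derived by Giorgini and Knopf \cite{GK}. Let $\Om\subset\R^d$, $d\in\{2,3\}$, be a bounded domain with boundary $\Ga$. We take unit mobilities, unit surface diffusion weight, and the same interface width $\eps$ in the bulk and on the surface. The system then reads
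\begin{subequations}\label{NSCH}
\begin{alignat}{2}
&\partial_t(\rho\vv)+\Div\big(\vv\otimes(\rho\vv+\J)\big)-\Div\big(2\nu(\phi)\D\vv\big)+\nabla p=-\phi\nabla\mu,\quad \Div\vv=0&&\quad\text{in }\Om,\\
&\partial_t\phi+\Div(\phi\vv)=\Delta\mu,\qquad \mu=-\eps\Delta\phi+\eps^{-1}F'(\phi)&&\quad\text{in }\Om,\\
&\partial_t\psi+\Div_\Ga(\psi\vv)=\Delta_\Ga\theta-\beta\partial_\n\mu,\qquad \theta=-\eps\Delta_\Ga\psi+\eps^{-1}G'(\psi)+\eps\partial_\n\phi&&\quad\text{on }\Ga,\\
&\vv\cdot\n=0,\qquad \phi=\psi,\qquad \partial_\n\mu=L^{-1}(\beta\theta-\mu)&&\quad\text{on }\Ga,\\
&\big[2\nu(\psi)\D\vv\,\n+\gamma(\psi)\vv\big]_\tau=\big[-\psi\nabla_\Ga\theta+\tfrac12(\J\cdot\n)\vv\big]_\tau&&\quad\text{on }\Ga.
\end{alignat}
\end{subequations}
Here $\vv$ is the velocity, $\D\vv$ is its symmetric gradient, and $\mu,\theta$ are the chemical potentials. With the specific densities $\rho_1,\rho_2>0$, the density and the diffusive flux are
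\[
\rho=\rho(\phi)=\tfrac12(\rho_1+\rho_2)+\tfrac12(\rho_2-\rho_1)\phi,\qquad \J=-\tfrac12(\rho_2-\rho_1)\nabla\mu .
\]
The total energy is
\[
E=\int_\Om\frac{\rho}{2}|\vv|^2+\frac\eps2|\nabla\phi|^2+\frac1\eps F(\phi)\,dx+\int_\Ga\frac\eps2|\nabla_\Ga\psi|^2+\frac1\eps G(\psi)\,dS .
\]
In this scaling, interfaces of finite area have energy of order one and move on a time scale of order one. The physically relevant potentials are of Flory--Huggins type:
\begin{equation}\label{log}
F'(s)=\Theta\artanh s-\Theta_Fs,\qquad G'(s)=\Theta\artanh s-\Theta_Gs,\qquad \min F=\min G=0 .
\end{equation}
The temperature $\Theta>0$ lies below the critical temperatures $\Theta_F$ and $\Theta_G$. A common substitute is
\begin{equation}\label{pol}
F(s)=G(s)=\tfrac14(s^2-1)^2 .
\end{equation}

In \cite{GK}, weak solutions were constructed for polynomial-like potentials, matched densities and $L=0$. Gal, Lv and Wu \cite{GLW} obtained weak solutions for singular potentials, unmatched densities and $L\in(0,\infty]$. Knopf, Lv and Wu \cite{KLW} explain why further regularity is hard to obtain: the trace of $\vv$ is rough, and $\Div_\Ga\vv\ne0$. They prove higher regularity for a Voigt regularization with modified boundary conditions. We are concerned with two questions.

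\begin{enumerate}[label=(Q\arabic*)]
\item \emph{Do solutions with the potentials \eqref{log} keep a positive distance from $\pm1$?} For the Cahn--Hilliard equation, this strict separation property is known in two dimensions \cite{MZ,GGG}. In three dimensions it is known for more singular potentials \cite{MZ,LP} and for the nonlocal equation \cite{Po}. For the local equation with the logarithmic potential, it is known to hold after an unspecified time, once the solution is close to equilibrium \cite{AW}. The same is true for two-phase flows with classical boundary conditions \cite{AGGi}. For the bulk-surface system with prescribed velocities, see \cite{KS}. These results leave open what happens in three dimensions while drops merge, break up or vanish.
\item \emph{Does the density stay positive for the potential \eqref{pol}?} The bound on $\phi$ that follows from the energy deteriorates as $\eps\to0$. It is therefore customary to modify the density law outside a bounded interval (see, e.g., \cite{Gr}). Caffarelli and Muler \cite{CM} proved an $\eps$-independent bound for the Cahn--Hilliard equation in the whole space, without flow, for potentials truncated to have quadratic growth.
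\end{enumerate}

Our main result, Theorem~\ref{THM:SEP}, answers (Q1) for thin interfaces and for temperatures in a fixed interval below the critical ones. Every weak solution is strictly separated after a time of order $\eps$. It then remains separated through all topological changes and all possible singularities of the velocity. Only the energy of the initial data enters. Theorem~\ref{THM:EX} answers (Q2) for a fixed range of density ratios.

Both theorems follow from one trapping result, Proposition~\ref{PROP:TRAP}. Let $k$ be a level well outside the two wells. On scales much larger than $\eps$, the rescaled function $z=\phi-k$ solves $\partial_tz=\Delta(az)$ with a positive measurable coefficient $a$, up to errors that are summable over the scales. This remains true across the interfaces. It allows us to carry a bound on averages from the macroscopic scale down to the scale of the interface. A blow-up argument and a Liouville theorem turn this into a pointwise bound. The estimate for $\partial_tz=\Delta(az)$ is a reverse H\"older inequality in the spirit of Fabes and Stroock \cite{FS}, which we prove by a duality argument of the kind used by Pierre and Schmitt \cite{PS}. The iteration over levels and scales follows Kilpel\"ainen and Mal\'y \cite{KM}.

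We do not settle (Q1) at low temperatures or within the initial layer $t\lesssim\eps$, and we do not treat $L=0$. The admissible interval of temperatures comes from a compactness argument and is not explicit.

\section{Main results}

\subsection{Notation and preliminaries}

\paragraph{Notation.} We write $\LL^2=L^2(\Om)\times L^2(\Ga)$, $\HH^k=H^k(\Om)\times H^k(\Ga)$ and $\DD=\{(\eta,\vartheta)\in\HH^1:\eta|_\Ga=\vartheta\}$. Pairs are denoted by $\bphi=(\phi,\psi)$, $\bmu=(\mu,\theta)$, $\bet=(\eta,\vartheta)$. We set $\nabla\bphi=(\nabla\phi,\nabla_\Ga\psi)$, and $(\cdot,\cdot)$ is the inner product of $\LL^2$. The space $\mathbf L^2_{\Div}$ consists of the solenoidal $L^2$ fields with vanishing normal trace. On $\HH^1$ we use the form
\[
a_L(\bmu,\bet)=(\nabla\bmu,\nabla\bet)+L^{-1}\int_\Ga(\beta\theta-\mu)(\beta\vartheta-\eta).
\]
For an interval $I$ and a domain or closed surface $\Sigma$, let
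\[
X(I;\Sigma)=L^4(I;H^3(\Sigma))\cap W^{1,4}(I;H^1(\Sigma)'),\qquad
\XX(I)=L^4(I;\HH^3\cap\DD)\cap W^{1,4}(I;(\HH^1)').
\]
Finally, $Q_r=B_r\times(-r^2,0)\subset\R^N\times\R$, and $\fint$ denotes a mean value.

\paragraph{Assumptions.}
\begin{enumerate}[label=(A\arabic*)]
\item $\Om\subset\R^d$, $d\in\{2,3\}$, is a bounded smooth domain with connected boundary.
\item $\eps\in(0,1]$, $\beta>0$ and $L\in(0,\infty]$, where $\infty^{-1}=0$.
\item $\nu$ and $\gamma$ are Lipschitz continuous, bounded, and bounded below by positive constants.
\end{enumerate}

\paragraph{Preliminaries.}
\begin{enumerate}[label=(P\arabic*)]
\item If $\bphi\in\DD$ and $\mathbf m\in\HH^1$ satisfy $(\nabla\bphi,\nabla\bet)=(\mathbf m,\bet)$ for all $\bet\in\DD$, then $\|\bphi\|_{\HH^3}\le C(\|\mathbf m\|_{\HH^1}+\|\bphi\|_{\LL^2})$; see \cite[Theorem~3.3]{KL}.
\item Let $\mathcal B\ge0$ be self-adjoint in a Hilbert space $H$, and let $T\le2$. The solution of $z'+\mathcal Bz=h$ with $z(0)\in D(\mathcal B)$ satisfies
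\[
\|z'\|_{L^4(0,T;H)}+\|z\|_{L^4(0,T;D(\mathcal B))}\le C\big(\|h\|_{L^4(0,T;H)}+\|z(0)\|_{D(\mathcal B)}\big)
\]
with an absolute constant \cite{dS}. For the initial value, $D(\mathcal B)$ may be replaced by the trace space $(H,D(\mathcal B))_{3/4,4}$.
\item By interpolation, functions in $X(I;\Sigma)$ are H\"older continuous in time with values in $H^{7/4}(\Sigma)$. Hence they are H\"older continuous in space and time.
\end{enumerate}

\subsection{Strict separation and existence of weak solutions}

\begin{definition}\label{DEF}
Let $\vv_0\in\mathbf L^2_{\Div}$ and $\bphi_0\in\DD$ have finite energy $E(0)$. A triple $(\vv,\bphi,\bmu)$ is a weak solution of \eqref{NSCH} if the following properties hold.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For every $T>0$, we have $\vv\in L^\infty(0,T;\mathbf L^2_{\Div})\cap L^2(0,T;H^1)$, $\bphi\in L^\infty(0,T;\DD)\cap H^1(0,T;(\HH^1)')$, $\bmu\in L^2(0,T;\HH^1)$ and $(F'(\phi),G'(\psi))\in L^2(0,T;\LL^2)$. Moreover, $\bphi(0)=\bphi_0$ and $\inf\rho(\phi)>0$. In the case \eqref{log}, $|\phi|<1$ and $|\psi|<1$ almost everywhere.
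\item For almost every $t$,
\begin{subequations}\label{CH}
\begin{alignat}{2}
\langle\partial_t\bphi,\bet\rangle+a_L(\bmu,\bet)&=\int_\Om\phi\vv\cdot\nabla\eta+\int_\Ga\psi\vv\cdot\nabla_\Ga\vartheta&&\quad\text{for all }\bet\in\HH^1,\label{CH1}\\
(\bmu,\bet)&=\eps(\nabla\bphi,\nabla\bet)+\eps^{-1}\big((F'(\phi),G'(\psi)),\bet\big)&&\quad\text{for all }\bet\in\DD.\label{CH2}
\end{alignat}
\end{subequations}
\item Set $\J\cdot\n=-\frac12(\rho_2-\rho_1)L^{-1}(\beta\theta-\mu)$. For every $\bxi\in C^\infty(\overline\Om)^d\cap\mathbf L^2_{\Div}$, the identity
\begin{equation}\label{NS}
\begin{aligned}
\frac{d}{dt}\int_\Om\rho\vv\cdot\bxi={}&\int_\Om\big(\vv\otimes(\rho\vv+\J)-2\nu(\phi)\D\vv\big):\nabla\bxi-\int_\Om\phi\nabla\mu\cdot\bxi\\
&-\int_\Ga\big(\gamma(\psi)\vv+\tfrac12(\J\cdot\n)\vv+\psi\nabla_\Ga\theta\big)\cdot\bxi
\end{aligned}
\end{equation}
holds in the sense of distributions, with initial value $\int_\Om\rho(\phi_0)\vv_0\cdot\bxi$.
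\item For almost every $t$,
\begin{equation}\label{EN}
E(t)+\int_0^t\Big(\int_\Om2\nu(\phi)|\D\vv|^2+\int_\Ga\gamma(\psi)|\vv|^2+a_L(\bmu,\bmu)\Big)\le E(0).
\end{equation}
\end{enumerate}
\end{definition}

For the existence of weak solutions with the potentials \eqref{log} (and $\beta=1$), we refer to \cite{GLW}. Throughout, we write $E_0=\max\{1,E(0)\}$.

\begin{theorem}\label{THM:SEP}
Assume \textnormal{(A1)--(A3)} and \eqref{log}, and define $\alpha>0$ by
\[
\max\{\Theta_F,\Theta_G\}=(1+\alpha^2)\Theta .
\]
There are constants $K\ge2$ and $\alpha_*>0$ with $K\alpha_*\le\frac14$, depending only on $\Om$, $\beta$, $L$ and $\Theta$, with the following property. If $\alpha\le\alpha_*$, then there is a constant $C_*$, independent of $\eps$ and of the initial data, such that every weak solution with $C_*\eps E_0^2\le1$ satisfies
\[
\|\phi(t)\|_{L^\infty(\Om)}\le K\alpha,\qquad\|\psi(t)\|_{L^\infty(\Ga)}\le K\alpha\qquad\text{for all }t\ge C_*\eps E_0 .
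\]
Moreover, $\bphi\in\XX(C_*\eps E_0,T)$ for every finite $T$.
\end{theorem}

\begin{theorem}\label{THM:EX}
Assume \textnormal{(A1)--(A3)} and \eqref{pol}, and let $K_0\ge1$. There is a constant $K$, depending only on $K_0$, $\Om$, $\beta$ and $L$, with the following property. Suppose that
\[
\frac{|\rho_2-\rho_1|}{\rho_1+\rho_2}\le\frac1{4K}.
\]
Then there is a constant $C_*$, independent of $\eps$, such that for all $\vv_0\in\mathbf L^2_{\Div}$ and $\phi_0\in C^3(\overline\Om)$ with $\psi_0=\phi_0|_\Ga$,
\[
\max_{0\le j\le3}\eps^j\|\nabla^j\phi_0\|_{L^\infty(\Om)}\le K_0\qquad\text{and}\qquad C_*\eps E_0^2\le1,
\]
system \eqref{NSCH} has a global weak solution with $|\phi|\le K$ and $\rho(\phi)\ge\frac14(\rho_1+\rho_2)$.
\end{theorem}

\begin{remark}
The bound in Theorem~\ref{THM:SEP} has the optimal order, because the wells of one of the potentials lie at $\pm(\sqrt3+o(1))\alpha$. The proof uses the momentum equation only through \eqref{EN}. In particular, $K$ and $\alpha_*$ do not depend on the densities, the viscosity or the friction.
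\end{remark}

\section{Proofs}

\subsection{The convective subsystem and its rescaling}

Korn's inequality and the trace inequality $\|\vv\|_{L^2(\Ga)}^2\le C\|\vv\|_{L^2(\Om)}\|\vv\|_{H^1(\Om)}$ turn \eqref{EN} into
\begin{equation}\label{VEL}
\|\vv\|^2_{L^\infty(0,\infty;L^2(\Om))}+\|\vv\|^2_{L^2(0,\infty;H^1(\Om))}+\|\vv\|^2_{L^4(0,\infty;L^2(\Ga))}\le CE_0 .
\end{equation}
Here $C$ depends only on $\Om$ and on the lower bounds for $\rho$, $\nu$ and $\gamma$.

\begin{lemma}\label{LEM:CH}
Let $\vv\in L^\infty(0,T;\mathbf L^2_{\Div})\cap L^2(0,T;H^1)$ be given.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $F,G\in C^3(\R)$ have bounded second and third derivatives and $\bphi_0\in\HH^3\cap\DD$, then \eqref{CH} has a solution $\bphi\in\XX(0,T)$. Its norm is bounded when $\vv$ ranges over a bounded set.
\item If $F''$ and $G''$ are bounded below, then \eqref{CH} has at most one solution $\bphi$ in the class of Definition~\ref{DEF}\textnormal{(i)} with a given initial value.
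\end{enumerate}
\end{lemma}

\begin{proof}
(a) Equip $\HH^1$ with the inner product $(\cdot,\cdot)+a_L$, and let $\mathcal A:\HH^1\to H:=(\HH^1)'$ be the Riesz map. The form $\eps(\nabla\cdot,\nabla\cdot)$ on $\DD$ defines a nonnegative self-adjoint operator $\mathcal B$ in $H$. By (P1), its domain is $\HH^3\cap\DD$, and $\mathcal B\bphi=\mathcal A\mathbf m$ with $\mathbf m=\eps(-\Delta\phi,-\Delta_\Ga\psi+\partial_\n\phi)$. Thus \eqref{CH} reads $\bphi'+\mathcal B\bphi=\mathcal N(t,\bphi)$, where
\[
\|\mathcal N(t,\bphi)\|_H\le C\big(1+\|\bphi\|_{\HH^2}\big)+C\|(\vv,\vv|_\Ga)(t)\|_{\LL^2}\|\bphi\|_{\HH^{7/4}} .
\]
The corresponding Lipschitz estimate holds on bounded sets of $\HH^{7/4}$. The velocity factor belongs to $L^4(0,T)$. By (P2), (P3) and interpolation, the contraction principle applies on short intervals. The linear growth of $\mathcal N$ gives the global solution and its bound.

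(b) The difference $\bphi$ of two solutions annihilates the kernel of $a_L$, which consists of constants. Let $\mathbf Z\in\HH^1$ solve $a_L(\mathbf Z,\cdot)=(\bphi,\cdot)$, and set $y=a_L(\mathbf Z,\mathbf Z)$. We test the difference of \eqref{CH1} with $\mathbf Z$ and that of \eqref{CH2} with $\bphi$. This gives
\[
\tfrac12y'+\eps\|\bphi\|_{\HH^1}^2\le C\|\bphi\|_{\LL^2}^2+C\|\vv\|_{H^1}\|\bphi\|_{\HH^1}y^{1/2}.
\]
Since $\|\bphi\|^2_{\LL^2}\le Cy^{1/2}\|\bphi\|_{\HH^1}$, Gronwall's lemma yields $y=0$.
\end{proof}

Given an amplitude $M>0$, we set $\ell=\eps/M$, $D=\Om/\ell$ and $S=\partial D$. We measure length in units of $\ell$ and time in units of $\ell^3/M$, and we put
\begin{equation}\label{SCALE}
(u,w)=\frac{\bphi}M,\quad(\tmu,\tth)=\frac{\eps\bmu}{M^3},\quad b=\frac{\ell^2}M\vv,\quad f(s)=\frac{F'(Ms)}{M^3},\quad g(s)=\frac{G'(Ms)}{M^3}.
\end{equation}
Then \eqref{CH} becomes the weak form of
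\begin{equation}\label{RS}
\begin{aligned}
&\partial_tu+\Div(ub)=\Delta\tmu,&&\tmu=-\Delta u+f(u)&&\text{in }D,\\
&\partial_tw+\Div_S(wb)=\Delta_S\tth-\ell\beta q,\quad&&\tth=-\Delta_Sw+g(w)+\ell\,\partial_\n u&&\text{on }S,\\
&u=w,&&\partial_\n\tmu=q:=\ell L^{-1}(\beta\tth-\tmu)\quad&&\text{on }S.
\end{aligned}
\end{equation}
For $\ell\le1$, the domains $D$ have uniformly bounded geometry. Hence the Sobolev, trace and elliptic estimates used below hold with constants independent of $\ell$. We fix $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$, and we write $\chi_x=\chi(\cdot-x)$.

\begin{proposition}[Trapping]\label{PROP:TRAP}
For all $c,\Lambda>0$ there is $\sigma=\sigma(\Om,\beta,L,c,\Lambda)\in(0,1)$ with the following property. Let $\ell\le\sigma$ and $T>0$. Let $u\in X(0,T;D)$ and $w\in X(0,T;S)$ solve \eqref{RS} with $|u|\le1$, and assume that
\begin{enumerate}[label=\textnormal{(H\arabic*)}]
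\item $\|f-cs^3\|_{C^1([-1,1])}\le\sigma$ and $\|g-cs^3\|_{C^1([-1,1])}\le\sigma$;
\item $|u(0)|\le\sigma$, and $\|\chi_xu(0)\|_{H^3(D)}+\|\chi_xw(0)\|_{H^3(S)}\le\Lambda$ for all $x$;
\item $\ell^d\|u(t)\|_{L^2(D)}^2+\ell^{d-1}\|w(t)\|^2_{L^2(S)}\le\sigma^2$ for all $t\in[0,T]$;
\item $\|b\|^2_{L^\infty(0,T;L^2(D))}+\|b\|^2_{L^4(0,T;L^2(S))}\le\sigma^2\ell^{3-d}$.
\end{enumerate}
Then $|u|\le\frac12$ on $\overline D\times[0,T]$.
\end{proposition}

In the original variables, (H3) and (H4) read
\begin{equation}\label{ORIG}
\sup_t\|\bphi(t)\|_{\LL^2}\le\sigma M,\qquad
\frac{\eps}{M^3}\|\vv\|^2_{L^\infty_tL^2(\Om)}+\frac{\eps^{1/2}}{M^2}\|\vv\|^2_{L^4_tL^2(\Ga)}\le\sigma^2 .
\end{equation}
The proof of Proposition~\ref{PROP:TRAP} occupies the next two subsections. It uses the two lemmas in Appendix~\ref{APP}.

\subsection{A Liouville theorem}

\begin{proposition}\label{PROP:LIOU}
Let $N\le3$ and $c>0$, and let $U=\R^N$ or $U=\{x_N>0\}$. Suppose that $u$ is bounded and that $\chi_xu$ is bounded in $X(t-1,t;U)$, uniformly in $x$ and $t\le0$. Suppose further that
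\[
\partial_tu=\Delta m,\quad m=-\Delta u+cu^3\quad\text{in }U\times(-\infty,0),\qquad u=0,\quad\partial_\n m=0\quad\text{on }\partial U
\]
in the weak sense. If the mean value of $u^2$ over $(B_r\cap U)\times(-r^2,0)$ tends to zero as $r\to\infty$, then $u(\cdot,0)=0$.
\end{proposition}

\begin{proof}
We may assume $c=1$. In this proof, balls and cylinders are intersected with $U$. It suffices to show that
\begin{equation}\label{GOAL}
\int_{B_1}u(x,0)^4\,dx\le C
\end{equation}
with an absolute constant. Indeed, the hypotheses are invariant under $u\mapsto\lambda u(\lambda x,\lambda^4t)$. So \eqref{GOAL} gives $\int_{B_\lambda}u(x,0)^4\,dx\le C\lambda^{N-4}$, and we let $\lambda\to\infty$. All constants below are independent of $u$. For $r\ge32$, set
\[
I(r)=1+\fint_{Q_r}\big(u^6+|\Delta u|^2\big).
\]

\step{Step 1: Local energy estimates.}
Summing the $H^2$ estimates for the Dirichlet problem over unit balls, we get
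\[
\fint_{Q_{r/2}}\big(m^2+|\nabla u|^2+|\nabla^2u|^2\big)\le CI(r).
\]
Let $\omega$ be the fourth power of a standard parabolic cutoff for $Q_{r/4}\subset Q_{r/2}$. Then $|\partial_t\omega|\le Cr^{-2}$ and $|\nabla\omega|+|\nabla^2\omega|\le Cr^{-1}\omega^{1/2}$. By mollification in time and the boundary conditions,
\[
\frac d{dt}\int\omega\Big(\frac{|\nabla u|^2}2+\frac{u^4}4\Big)=\int\partial_t\omega\Big(\frac{|\nabla u|^2}2+\frac{u^4}4\Big)-\int\nabla m\cdot\nabla\big(\omega m-\nabla\omega\cdot\nabla u\big).
\]
Young's inequality therefore yields
\begin{equation}\label{L1}
\sup_{-r^2/16\le t\le0}\fint_{B_{r/4}}u^4+r^2\fint_{Q_{r/4}}|\nabla m|^2\le CI(r).
\end{equation}

Next, let $\omega$ be a spatial cutoff for $B_{r/8}\subset B_{r/4}$. We write $|\Delta u|^2=-\Delta u\,(m-u^3)$, integrate by parts, and drop the term $-3\omega u^2|\nabla u|^2$. This gives
\[
\int\omega|\Delta u|^2\le\int|\nabla u|\big(\omega|\nabla m|+|\nabla\omega||\Delta u|\big)+\int_{\partial U}\omega|\partial_\n u||m| .
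\]
On the boundary we use the trace inequalities
\[
\int_{\partial U}\omega|\nabla u|^2\le C\int_{B_{r/2}}\big(|\nabla u|^2+|\nabla^2u|^2\big),\qquad
\int_{\partial U}\omega m^2\le\frac Cr\int_{B_{r/4}}\big(m^2+r^2|\nabla m|^2\big).
\]
Together with \eqref{L1}, these imply
\begin{equation}\label{L2}
\fint_{Q_{r/8}}|\Delta u|^2\le Cr^{-1/2}I(r).
\end{equation}

\step{Step 2: A recursion for $I$.}
On $B=B_{r/16}$, Ehrling's inequality gives, for every $\delta>0$,
\[
\fint_Bm^2\le\delta r^2\fint_B|\nabla m|^2+C_\delta\Big(\fint_B|m|\Big)^2
\le\delta r^2\fint_B|\nabla m|^2+C_\delta\fint_B|\Delta u|^2+C_\delta\Big(\fint_Bu^4\Big)^{3/2}.
\]
We average in time and use \eqref{L1}, \eqref{L2} and $u^6\le2m^2+2|\Delta u|^2$. The result is
\[
I(r/16)\le1+\big(C\delta+C_\delta r^{-1/2}\big)I(r)+C_\delta I(r)^{1/2}\fint_{Q_r}u^4 .
\]
Hence there are absolute constants $R_1$ and $C_1$ such that
\begin{equation}\label{L3}
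I(r/16)\le\tfrac12I(r)+C_1\Big(1+\fint_{Q_r}u^4\Big)^2\qquad\text{for }r\ge R_1 .
\end{equation}
By hypothesis, $I$ is bounded and $\fint_{Q_r}u^4\to0$. Thus $\limsup_{r\to\infty}I(r)\le2C_1$.

\step{Step 3: Descent through the scales.}
In the half-space case, we extend $u$, $m$ and the function $\Delta u$ evenly. Because $\partial_\n m=0$, the equation $\partial_tu=\Delta m$ then holds in $\R^N\times(-\infty,0)$.

We use the notation of Lemma~\ref{LEM:IT} with $\kappa=1$. Choose $r_0$ so large that $I(r_0)\le3C_1$. Suppose that $r_j\ge R_1$ and that $Y_i(2)\le1$ for all $i\le j$. Then $\fint_{Q_{r_i}}u^4\le136$ for these $i$. By induction, \eqref{L3} gives
\[
I(r_j)\le I_*:=2\cdot137^2C_1 .
\]
For $k\in[1,2]$, the function $z=u-k$ satisfies
\[
\partial_tz=\Delta(az-\Delta u),\qquad a=u^2+uk+k^2 .
\]
Here $a\ge\frac34$, $\fint_{Q_{r_j}}a^3\le CI_*$, and $a\ge1+z^2$ wherever $z>0$. We apply Lemma~\ref{LEM:RH} on $Q_{r_j/8}$, to $u$ and to $-u$. With \eqref{L2}, this gives
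\[
Y_{j+1}(k)\le C_0\fint_{Q_{r_j}}(|u|-k)_++C_0r_j^{-1/4}
\]
for an absolute constant $C_0\ge1$.

Fix an absolute $R\ge R_1$ such that $C_0\sum_{r_j\ge R}r_j^{-1/4}\le1/(8C_0)$. Enlarging $r_0$, we may also assume $Y_0(1)\le1/(8C_0)$. Lemma~\ref{LEM:IT} now shows that $Y_j(2)\le1$ whenever $r_j\ge R$. Hence $I(r)\le I_*$ for some $r\in[R,16R)$, and \eqref{L1} gives \eqref{GOAL}.
\end{proof}

\subsection{Proof of the trapping result}

\begin{proof}[Proof of Proposition~\ref{PROP:TRAP}]
Constants may depend on $\Om,\beta,L,c,\Lambda$, but not on $\sigma$, $\ell$ or $T$. For $t<0$ we set $(u,w)(t)=(u,w)(0)$.

\step{Step 1: Bounds on unit cylinders.}
We claim that, for small $\sigma$,
\begin{equation}\label{ULOC}
\sup_{x,\ t\le T}\Big(\|\chi_xu\|_{X(t-1,t;D)}+\|\chi_xw\|_{X(t-1,t;S)}\Big)\le C .
\end{equation}
Let $N_D$ and $N_S$ be the suprema of the two summands. Both are finite.

On $\Sigma\in\{D,S\}$, let $A:H^1(\Sigma)\to H^1(\Sigma)'$ be the Riesz map. Define $\mathcal Bz=A(z-\Delta z)$ with domain $H^3(D)\cap H_0^1(D)$ or $H^3(S)$, respectively. This operator is positive and self-adjoint in $H^1(\Sigma)'$, and its graph norm is equivalent to the $H^3$ norm. We apply (P2) on $(0,t)$ if $t\le2$. If $t>2$, we apply it on $(t-2,t)$ after multiplying by a cutoff in time. Since $|u|\le1$, local $H^{11/4}$ norms are bounded by $\delta$ times local $H^3$ norms plus $C_\delta$, for any $\delta>0$.

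On the surface, $\partial_t(\chi_xw)+\mathcal B(\chi_xw)$ equals
\[
\chi_x\big(\Delta_Sg(w)+\ell\Delta_S\partial_\n u-\Div_S(wb)-\ell\beta q\big)
\]
plus terms containing at most three derivatives of $w$. We estimate this expression in $L^4_tH^1(S)'$ by means of (H1) and (H4), and obtain
\begin{equation}\label{NSurf}
N_S\le\delta N_S+C\ell(N_D+N_S)+C_\delta .
\end{equation}

In the bulk, we have for $\xi\in H^1(D)$
\begin{align*}
\langle\chi_x\partial_tu,\xi\rangle+\int_D\nabla(\chi_x\tmu)\cdot\nabla\xi
={}&\int_D\tmu\,(2\nabla\chi_x\cdot\nabla\xi+\xi\Delta\chi_x)+\int_Dub\cdot\nabla(\chi_x\xi)\\
&+\int_S(\chi_xq-\tmu\,\partial_\n\chi_x)\,\xi .
\end{align*}
The function $\chi_x\tmu+\Delta(\chi_xu)$ contains at most one derivative of $u$. The trace of $\tmu$ is controlled in $L^2$ by local $H^{11/4}$ norms of $u$. To remove the boundary values, let $\mathcal E$ extend a function on $S$ constantly along normals and multiply it by a cutoff of unit width. This operator is bounded from $H^3(S)$ to $H^3(D)$ and from $H^1(S)'$ to $H^1(D)'$. Applying (P2) to $\chi_xu-\mathcal E(\chi_xw)$, we find
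\[
N_D\le\delta N_D+CN_S+C\ell(N_D+N_S)+C_\delta .
\]
Together with \eqref{NSurf}, this proves \eqref{ULOC} for $\delta=\frac12$ and small $\ell$.

\step{Step 2: A common form of the two equations.}
Let $(\Sigma,z)$ be $(D,u)$ or $(S,w)$, and let $N=\dim\Sigma$. In the second case we write $f$ in place of $g$. Set $m=-\Delta z+f(z)$ for $t>0$ and $m=0$ for $t<0$. Then, for almost all $t<T$,
\begin{equation}\label{COMMON}
\langle\partial_tz,\xi\rangle=\int_\Sigma(j-\nabla m)\cdot\nabla\xi+\int_Sh\,\xi\qquad\text{for all }\xi\in H^1(\Sigma).
\end{equation}
For $t>0$ we have $(j,h)=(ub,q)$ in the bulk and $(j,h)=(wb-\ell\nabla_S\partial_\n u,-\ell\beta q)$ on the surface. For $t<0$, both $j$ and $h$ vanish.

Fix $x_0\in\overline\Sigma$ and $t_0\le T$, and take this point as the origin. We choose a chart on a ball of radius $2c_0/\ell$, where $c_0=c_0(\Om)\le1$. The metric in this chart is the identity at the origin and has Lipschitz constant at most $C\ell$. In the bulk near $S$, we use boundary normal coordinates and extend $z$, $m$ and the metric by even reflection. The cylinders $Q_r$, $2\le r\le c_0/\ell$, refer to this chart.

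By (H4) and \eqref{ULOC}, we have
\[
\fint_{Q_r}m^2\le C,\qquad\fint_{Q_r}|j|^2\le C(r^{-3}+\ell^2).
\]
Moreover, $q$ is $O(\ell)$ in $L^2$ on every unit cylinder of $S$. For $\xi\in C_c^\infty(Q_r)$, the quantities $r^{-2}\|\xi\|_{L^2}$, $r^{-1}\|\nabla\xi\|_{L^2}$ and $\|\nabla^2\xi\|_{L^2}$ are bounded by $C\|\Delta_0\xi\|_{L^2}$, where $\Delta_0$ is the flat Laplacian. The same holds for $r^{-3/2}$ times the $L^2$ norm of $\xi$ on a spatial hyperplane. We insert $\xi$, symmetrized if there is a reflection, into \eqref{COMMON} and move the derivatives onto it. This gives
\[
\Big|\int_{Q_r}z\,\partial_t\xi+m\,\Delta_0\xi\Big|\le C\big(\ell r+r^{-1/2}\big)|Q_r|^{1/2}\big(\|\partial_t\xi\|_{L^2}+\|\Delta_0\xi\|_{L^2}\big).
\]
By the Hahn--Banach and Riesz theorems, there are $R_0,R_1\in L^2(Q_r)$ with
\begin{equation}\label{RES}
\partial_t(z-R_0)=\Delta_0(m+R_1),\qquad\Big(\fint_{Q_r}R_0^2+R_1^2\Big)^{1/2}\le C\big(\ell r+r^{-1/2}\big).
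\end{equation}

\step{Step 3: The fourth-order term is small outside the wells.}
Let $0\le\omega\le1$ be a spatial cutoff with bounded $C^2$ norm, supported in $B_{r+1}$ and in the interior of $\Sigma$. We require $\omega=1$ on $B_r$, except within distance $2$ of $S$ in the bulk case. The support of $\nabla\omega$ and the set $B_r\cap\{\omega\ne1\}$ are covered by $Cr^{N-1}$ unit balls.

With a primitive $\mathcal F$ of $f$, we have for positive times
\[
\frac d{dt}\int_\Sigma\omega\Big(\frac{|\nabla z|^2}2+\mathcal F(z)\Big)=\langle\partial_tz,\ \omega m-\nabla\omega\cdot\nabla z\rangle .
\]
We insert \eqref{COMMON} and integrate over $(\max\{t_0-r^2,0\},t_0)$. By \eqref{ULOC}, the endpoint terms are $O(r^N)$, and all terms containing derivatives of $\omega$ are $O(r^{N+1})$. Using the bounds on $j$ and $h$, we arrive at
\begin{equation}\label{GRADM}
\iint\omega|\nabla m|^2\le Cr^{N+1}.
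\end{equation}

Fix $\kappa\in(0,\frac12)$, and set $\lambda=c\kappa^3/8$ and $\Upsilon(s)=(|s|-\lambda)_+\operatorname{sign}s$. If $\sigma$ is small in terms of $\kappa$, then (H1) gives the implications
\[
|f(s)|\ge\lambda\ \Longrightarrow\ f'(s)>0,\qquad |s|\ge\tfrac34\kappa\ \Longrightarrow\ |f(s)|\ge2\lambda .
\]
Let $\mathcal G=\{|z|\ge\frac34\kappa\}\cup\{|m|\ge2\lambda\}$. By (H2), this set contains no points with negative time. If $\max\{|s|,|s'|\}\ge2\lambda$, then $|\Upsilon(s)-\Upsilon(s')|\ge\frac13|s-s'|$. Since $\Delta z=f(z)-m$ and $\Upsilon$ is nondecreasing, it follows that
\begin{align*}
\frac13\int\omega\mathbf 1_{\mathcal G}|\Delta z|^2&\le\int\omega\,\Delta z\,\big(\Upsilon(f(z))-\Upsilon(m)\big)\\
&\le\int\omega|\nabla z||\nabla m|+\int|\nabla\omega||\nabla z||\Delta z| .
\end{align*}
In the second line we integrated by parts and dropped $-\omega\Upsilon'(f(z))f'(z)|\nabla z|^2\le0$. From \eqref{ULOC} and \eqref{GRADM} we conclude that
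\begin{equation}\label{DEFECT}
\fint_{Q_r}\mathbf 1_{\mathcal G}\,|m-f(z)|^2\le Cr^{-1/2}.
\end{equation}

\step{Step 4: Descent through the scales.}
For $k\in[\kappa,2\kappa]$, define
\[
a=\frac{f(z)-f(k)}{z-k}\quad\text{on }\mathcal G,\qquad a=\frac{m-f(k)}{z-k}\quad\text{elsewhere}.
\]
On $\mathcal G$, the function $a$ differs from $c(z^2+zk+k^2)\ge\frac34c\kappa^2$ by at most $\sigma$. Elsewhere, $k-z\ge\kappa/4$ and $f(k)-m\ge c\kappa^3/2$. Thus $a$ lies between two positive constants that depend on $\kappa$. Moreover,
\[
m-f(k)=a\,(z-k)+\mathbf 1_{\mathcal G}\big(m-f(z)\big).
\]
By \eqref{RES} and \eqref{DEFECT}, Lemma~\ref{LEM:RH} applies to $z-k$, and in the same way to $-z-k$. Recall that $|z|\le1$. In the notation of Lemma~\ref{LEM:IT}, we obtain
\[
Y_{i+1}(k)\le C_\kappa\fint_{Q_{r_i}}(|z|-k)_++C_\kappa\big(\ell r_i+r_i^{-1/4}\big).
\]

Take $r_0=c_1/\ell$ with $c_1\le c_0$. The errors with $r_i\ge R$ add up to at most $2C_\kappa(c_1+R^{-1/4})$. By (H3), $Y_0(\kappa)^2\le Cc_1^{-N}\sigma^2$. We first choose $c_1$ small and $R$ large, and then $\sigma$ small, all in terms of $\kappa$. Lemma~\ref{LEM:IT} then gives
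\begin{equation}\label{AVG}
\fint_{Q_r}z^2\le C\kappa^2\qquad\text{for }R(\kappa)\le r\le c_1(\kappa)/\ell,\quad\sigma\le\sigma(\kappa).
\end{equation}
Here $C$ is an absolute constant, and the centre $(x_0,t_0)$ is arbitrary.

\step{Step 5: Blow-up.}
Suppose that the proposition is false. Then there are solutions $(u_n,w_n)$ with $\sigma_n\to0$, and points at which $|u_n(x_n,t_n)|>\frac12$.

We first show that $\sup|w_n|\to0$. Centre the charts at points where $|w_n|$ is maximal. The metrics converge to the flat one. By \eqref{ULOC} and (P3), a subsequence of $w_n$ converges on $\R^{d-1}\times(-\infty,0]$, locally uniformly and locally weakly in $X$. The terms $j_n$ and $h_n$ tend to zero, and $g_n\to cs^3$. If the shifted initial times stay bounded, then (H2) shows that the limits of $w_n$ and $m_n$ both vanish before the limiting initial time. So in every case the limit solves $\partial_tw=\Delta(-\Delta w+cw^3)$ for all $t<0$. By \eqref{AVG}, it satisfies $\limsup_{r\to\infty}\fint_{Q_r}w^2\le C\kappa^2$ for every $\kappa$. Proposition~\ref{PROP:LIOU} gives $w(0,0)=0$, as claimed.

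We now pass to the limit in $u_n$ in the same way. If $\operatorname{dist}(x_n,S_n)\to\infty$ along a subsequence, we centre the charts at $(x_n,t_n)$ and obtain a solution on $\R^d$. Otherwise, we centre them at the boundary points closest to $x_n$ and obtain a solution on a half-space. Its trace vanishes because $w_n\to0$, and it satisfies $\partial_\n m=0$ weakly because $q_n\to0$. In both cases, \eqref{AVG} and Proposition~\ref{PROP:LIOU} show that the limit vanishes at time zero. This contradicts $|u_n(x_n,t_n)|>\frac12$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{THM:SEP}]
We find an early time at which (H2) holds, and then apply Proposition~\ref{PROP:TRAP}.

\step{Step 1: Choice of the constants.}
Let $c=\Theta/3$, let $\Lambda=\Lambda(\Om,\Theta)$ be the constant found in Step~3, and let $\sigma$ be given by Proposition~\ref{PROP:TRAP}. We use the scaling \eqref{SCALE} with $M=2K\alpha\le\frac12$. Taylor expansion gives
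\[
\|f-cs^3\|_{C^1([-1,1])}+\|g-cs^3\|_{C^1([-1,1])}\le C\Theta\big(M^2+K^{-2}\big).
\]
We choose $K$ large and then $\alpha_*$ small, so that (H1) holds and
\begin{equation}\label{K}
4\alpha\le\sigma M,\qquad3\alpha(|\Om|+|\Ga|)^{1/2}\le\sigma M .
\end{equation}
Since $\artanh s\ge s+s^3/3$ on $[0,1)$, we also have
\begin{equation}\label{POS}
F'(s)\ge\tfrac23\Theta\alpha^3,\quad G'(s)\ge\tfrac23\Theta\alpha^3\qquad\text{for }2\alpha\le s<1 .
\end{equation}

From now on, all parameters other than $\eps$ are fixed. We write $o(1)$ for quantities that tend to zero as $C_*\to\infty$, uniformly over all weak solutions with $C_*\eps E_0^2\le1$. In particular, $\ell=o(1)$. By \eqref{EN},
\[
\int_\Om F(\phi)+\int_\Ga G(\psi)\le\eps E_0=o(1).
\]
The potentials are even, so \eqref{POS} gives $\|\bphi(t)\|_{\LL^2}\le2\alpha(|\Om|+|\Ga|)^{1/2}+o(1)$. Together with \eqref{K} and \eqref{VEL}, this proves \eqref{ORIG} on $(0,\infty)$ for large $C_*$.

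\step{Step 2: A time of small dissipation.}
By \eqref{EN}, there is $t_0\in(0,C_*\eps E_0)$ at which \eqref{CH2} holds, $E(t_0)\le E_0$, and
\begin{equation}\label{GOOD}
\eps\|\nabla\bmu(t_0)\|_{\LL^2}^2\le2/C_* .
\end{equation}
In this step and the next, all functions are evaluated at $t_0$.

Take $\zeta\in C_c^\infty(-1,1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-\frac12,\frac12]$. Then $|\zeta F'|^2\le CF$ and $|\zeta G'|^2\le CG$. For fixed $\eta\in C^\infty(\overline\Om)$, we test \eqref{CH2} with $(\eta\zeta(\phi),\eta\zeta(\psi))$ and obtain
\[
\eps\Big|\int_\Om\mu\eta\zeta(\phi)+\int_\Ga\theta\eta\zeta(\psi)\Big|\le C_\eta\big(\eps E_0+(\eps E_0)^{1/2}\big)=o(1).
\]
The sets $\{\zeta(\phi)\ne1\}$ and $\{\zeta(\psi)\ne1\}$ have measure $o(1)$. We first choose a nontrivial $\eta\ge0$ with compact support, and then $\eta=1$. By \eqref{GOOD} and Poincar\'e's inequality, the mean values of $\eps\mu$ and $\eps\theta$ are $o(1)$.

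By Sobolev's inequality and scaling, $\tmu$ is therefore a constant of size $o(1)$ plus a function $\tmu_1$ with
\[
\|\tmu_1\|_{L^6(D)}+\|\nabla\tmu_1\|_{L^2(D)}\le C\eps\big(\ell^{-d/6}+\ell^{1-d/2}\big)\|\nabla\mu\|_{L^2(\Om)}\le C\eps^{1/2}\|\nabla\mu\|_{L^2(\Om)}=o(1).
\]
The same holds for $\tth$ on $S$.

\step{Step 3: Verification of (H2).}
Let $P_S$ and $P$ solve
\[
P_S-\Delta_SP_S=\tth\ \text{ on }S,\qquad P-\Delta P=\tmu\ \text{ in }D,\qquad P=P_S\ \text{ on }S .
\]
Step~2, the $W^{2,6}$ estimates and the maximum principle give $\|P\|_{C^1(\overline D)}=o(1)$. We subtract these equations from the rescaled form of \eqref{CH2} and test with $\eta=(u-P-3\alpha/M)_+$ and its trace. This yields
\[
\ell\int_D\Big(|\nabla\eta|^2+\big(f(u)-P\big)\eta\Big)+\int_S\Big(|\nabla_S\eta|^2+\big(g(w)-P_S+\ell\,\partial_\n P\big)\eta\Big)=0 .
\]
Let $C_*$ be large. Then $Mu>2\alpha$ on $\{\eta>0\}$, and by \eqref{POS} both coefficients of $\eta$ are positive there. Hence $\eta=0$. Arguing in the same way for $-u$, we get $|u|\le4\alpha/M\le\sigma$.

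It now follows from (P1) that $\bphi(t_0)\in\HH^3$. Put $A_D=\sup_x\|\chi_xu\|_{H^3(D)}$ and $A_S=\sup_x\|\chi_xw\|_{H^3(S)}$. The $H^1$ norms of $\tmu$ and $\tth$ on unit balls are $o(1)$, and $f,g$ are bounded in $C^1([-1,1])$ in terms of $\Theta$. Elliptic estimates and interpolation thus give
\[
A_S\le C(1+\ell A_D),\qquad A_D\le C(1+A_S),
\]
with $C=C(\Om,\Theta)$. For small $\ell$, it follows that $A_D+A_S\le\Lambda(\Om,\Theta)$. This is (H2).

\step{Step 4: Conclusion.}
Modify $F$ and $G$ outside $[-M,M]$ so that Lemma~\ref{LEM:CH}(a) applies. Let $\widehat\bphi$ be the corresponding solution of \eqref{CH} on $[t_0,\infty)$, with the given velocity $\vv$ and the initial value $\bphi(t_0)$. By (P3), it is continuous.

Suppose that $\max|\widehat\phi|$ reaches $M$ for the first time at $t_1<\infty$. On $[t_0,t_1]$, the function $\widehat\bphi$ solves \eqref{CH} with the original potentials. By Lemma~\ref{LEM:CH}(b), it coincides with $\bphi$ there. All hypotheses of Proposition~\ref{PROP:TRAP} then hold on this interval, so $|\widehat\phi(t_1)|\le M/2$. This is a contradiction.

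Hence $\bphi=\widehat\bphi$ on $[t_0,\infty)$, and Proposition~\ref{PROP:TRAP} gives $|\phi|\le M/2=K\alpha$ on $\overline\Om\times[t_0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:EX}]
We use \eqref{SCALE} with $M=2K\ge2$. Then $f(s)=g(s)=s^3-M^{-2}s$, $\ell\le1/M$, and $|\nabla^ju(0)|\le K_0/M$ for $j\le3$. Take $c=1$ and a sufficiently large $\Lambda=\Lambda(\Om)$, and let $\sigma$ be given by Proposition~\ref{PROP:TRAP}. We fix $K$ so large that $\ell\le\sigma$, that (H1) and (H2) hold, and that
\[
\int_\Om F(\phi)+\int_\Ga G(\psi)\le1\quad\Longrightarrow\quad\|\bphi\|_{\LL^2}\le\sigma M .
\]
Note that $\rho(s)\ge\frac14(\rho_1+\rho_2)$ for $|s|\le M$.

\step{Step 1: Semi-Galerkin approximation.}
Let $V_k$ be increasing finite-dimensional subspaces of $C^\infty(\overline\Om)^d\cap\mathbf L^2_{\Div}$ whose union is dense in the $C^1$ norm. We seek $\vv_k(t)\in V_k$ and $\bphi_k\in\XX$ that satisfy \eqref{CH}, and \eqref{NS} for all $\bxi\in V_k$. The initial velocity is the projection of $\vv_0$ in $L^2(\rho(\phi_0)\,dx)$. Thus the initial energy is at most $E(0)$.

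As long as $|\phi_k|<M$, the moments $\int_\Om\rho(\phi_k)\vv_k\cdot\bxi$, $\bxi\in V_k$, determine $\vv_k$. Equation \eqref{NS} is a system of ordinary differential equations for these moments. Its right-hand side is locally Lipschitz from $C([0,T];V_k)\times\XX(0,T)$ to $L^4(0,T)$, and integration in time gains a factor $T^{3/4}$. The contraction argument of Lemma~\ref{LEM:CH}(a) therefore gives a local solution of the coupled problem. Let $[0,T_k)$ be the maximal interval on which it exists and satisfies $|\phi_k|<M$.

\step{Step 2: Uniform estimates and continuation.}
By \eqref{CH1}, for all $\eta\in H^1(\Om)$,
\[
\langle\partial_t\rho(\phi_k),\eta\rangle=\int_\Om\big(\rho(\phi_k)\vv_k+\J_k\big)\cdot\nabla\eta-\int_\Ga(\J_k\cdot\n)\eta .
\]
We use this identity with $\eta=|\vv_k|^2/2$, test \eqref{NS} with $\vv_k$, and test \eqref{CH1} with $\bmu_k$. This gives \eqref{EN} on $[0,T_k)$, and hence \eqref{VEL}. For large $C_*$, the conditions \eqref{ORIG} follow. Proposition~\ref{PROP:TRAP} then yields $|\phi_k|\le K$ on $[0,T_k)$.

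Suppose that $T_k<\infty$. Lemma~\ref{LEM:CH}, with the potentials modified outside $[-M,M]$, shows that $\bphi_k\in\XX(0,T_k)$. By \eqref{NS}, $\vv_k$ has a limit at $T_k$. Since $K<M$, the solution can be continued, which is a contradiction. So $T_k=\infty$. By the same lemma, $\bphi_k$ is bounded in $\XX(0,T)$ for every $T$, uniformly in $k$.

\step{Step 3: Passage to the limit.}
Along a subsequence, and for every $T$, we have $\bphi_k\to\bphi$ uniformly and weakly in $\XX(0,T)$. Moreover, $\bmu_k\rightharpoonup\bmu$ in $L^4(0,T;\HH^1)$ and $\vv_k\rightharpoonup\vv$ in $L^2(0,T;H^1)$.

For fixed $\bxi\in\bigcup_kV_k$, the right-hand side of \eqref{NS} is bounded in $L^2(0,T)$. By the Arzel\`a--Ascoli theorem and density, the Leray projections of $\rho(\phi_k)\vv_k$ converge weakly in $L^2(\Om)$, uniformly in time. By compact embedding, they converge strongly in $L^2(0,T;(H^1\cap\mathbf L^2_{\Div})')$. Pairing with $\vv_k$, we get
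\[
\int_0^T\!\!\int_\Om\rho(\phi_k)|\vv_k|^2\to\int_0^T\!\!\int_\Om\rho(\phi)|\vv|^2 .
\]
Thus $\vv_k\to\vv$ strongly in $L^2(\Om\times(0,T))$, and by the trace inequality also in $L^2(\Ga\times(0,T))$. These convergences allow us to pass to the limit in \eqref{CH} and \eqref{NS}. The inequality \eqref{EN} follows by lower semicontinuity, and the bounds on $\phi$ and $\rho(\phi)$ are preserved.
\end{proof}

\appendix
\section{A reverse H\"older inequality and an iteration lemma}\label{APP}

\begin{lemma}\label{LEM:RH}
Let $N\le3$ and $\Lambda\ge1$. Let $a\in L^\infty(Q_{2r})$ satisfy $a\ge1/\Lambda$ and $\fint_{Q_{2r}}a^3\le\Lambda$. Suppose that $z,R_0,R_1\in L^2(Q_{2r})$ satisfy $\partial_t(z-R_0)=\Delta(az+R_1)$ in the sense of distributions. Then
\[
\Big(\fint_{Q_r}az_+^2\Big)^{1/2}\le C\fint_{Q_{2r}}z_++C\Big(\fint_{Q_{2r}}aR_0^2+R_1^2\Big)^{1/2},
\]
where $C$ depends only on $\Lambda$.
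\end{lemma}

\begin{proof}
By scaling, we may take $r=1$. Replacing $z$ by $z-R_0$, we obtain $\partial_tz=\Delta(az+R)$ with $R=R_1+aR_0$. It suffices to prove the estimate for this equation, with error term $\|a^{-1/2}R\|_{L^2}$.

We mollify $z$, $az+R$ and $a$ with a kernel that is one-sided in time. The mollified functions satisfy an equation of the same form, whose remainders converge to $R$ in $L^2(Q_{7/4})$ because $a$ is bounded. We may therefore assume that $z$, $a$ and $R$ are smooth on $\overline{Q_{7/4}}$.

Let $V$ solve $\partial_tV=a\Delta V+R$ in $Q_{7/4}$ with zero parabolic boundary values, and put $z_1=\Delta V$. Testing with $-\Delta V$ gives $\int az_1^2\le\int R^2/a$. The function $z_0=z-z_1$ is smooth in the interior and solves $\partial_tz_0=\Delta(az_0)$. By Kato's inequality, $y=(z_0)_+$ satisfies $\partial_ty\le\Delta(ay)$. Since $|z_+-y|\le|z_1|$, it remains to show that
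\[
\Phi(1)\le C\|y\|_1,\qquad\text{where }\Phi(s)^2=\int_{Q_s}ay^2\text{ and }\|y\|_1=\int_{Q_{3/2}}y .
\]

For $1\le s<s'\le\frac32$, let $\zeta$ be a parabolic cutoff for $Q_s\subset Q_{s'}$. Let $P(t)\ge0$ solve $-\Delta P=\zeta y$ in $B_2$ with $P=0$ on $\partial B_2$. Testing the inequality for $y$ with $\zeta P$ gives
\[
\frac12\frac d{dt}\int|\nabla P|^2+\int a\zeta^2y^2\le\int y\,\big(P\partial_t\zeta+2a\nabla\zeta\cdot\nabla P+aP\Delta\zeta\big).
\]
Set $W=P+|\nabla P|$ and $Z=\sup_t\int|\nabla P|^2+\iint a\zeta^2y^2$. By H\"older's inequality and the assumptions on $a$,
\[
Z\le C(s'-s)^{-2}\Phi(s')\|W\|_{L^3}.
\]
Elliptic regularity and the embedding $L^\infty_tL^2\cap L^2_tH^1\subset L^{10/3}$ give $\|W\|_{L^{10/3}}\le CZ^{1/2}$. The bounds for the Green function give $\|W\|_{L^1}\le C\|y\|_1$. By interpolation, $\|W\|_{L^3}\le CZ^{10/21}\|y\|_1^{1/21}$. Consequently,
\[
\Phi(s)\le Z^{1/2}\le C(s'-s)^{-21/11}\Phi(s')^{21/22}\|y\|_1^{1/22}\le\tfrac12\Phi(s')+C(s'-s)^{-42}\|y\|_1 .
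\]
We iterate this inequality along $s_i=\frac32-\frac12\tau^i$, where $\tau<1$ and $\tau^{42}>\frac12$. Since $\Phi(\frac32)$ is finite, the claim follows.
\end{proof}

\begin{lemma}\label{LEM:IT}
Let $\kappa>0$, $C_0\ge1$, $r_j=16^{-j}r_0$ and $z\in L^4(Q_{r_0})$. Define
\[
Y_j(k)=\Big(\fint_{Q_{r_j}}(|z|-k)_+^2+(|z|-k)_+^4\Big)^{1/2}.
\]
Let $\delta_0,\dots,\delta_{n-1}\ge0$ satisfy $Y_0(\kappa)+\sum_j\delta_j\le\kappa/(4C_0)$. Suppose that
\[
Y_{j+1}(k)\le C_0\fint_{Q_{r_j}}(|z|-k)_++\delta_j\qquad\text{for all }k\in[\kappa,2\kappa]
\]
whenever $j<n$ and $Y_i(2\kappa)\le\kappa$ for all $i\le j$. Then $Y_j(2\kappa)\le\kappa$ for all $j\le n$.
\end{lemma}

\begin{proof}
Put $k_0=\kappa$, $y_j=Y_j(k_j)$ and $k_{j+1}=k_j+2C_0y_j$. We show by induction that $\sum_{i\le j}y_i\le\kappa/(2C_0)$. This is true for $j=0$.

If it is true for $j$, then $k_{j+1}\le2\kappa$, and $Y_i(2\kappa)\le y_i\le\kappa$ for $i\le j$. For these $i$, Chebyshev's inequality gives
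\[
\fint_{Q_{r_i}}(|z|-k_{i+1})_+\le\frac{y_i^2}{k_{i+1}-k_i}=\frac{y_i}{2C_0},
\]
where the left-hand side vanishes if $y_i=0$. For $j<n$, the hypothesis therefore yields $y_{i+1}\le\frac12y_i+\delta_i$ for all $i\le j$. Summing, we obtain
\[
\sum_{i\le j+1}y_i\le2\Big(y_0+\sum_i\delta_i\Big)\le\frac{\kappa}{2C_0}.
\]
This completes the induction and proves the lemma.
\end{proof}

\end{document}
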